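# A Short Proof of the Main Theorem on Bayesian Transaction Fee Allocation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Simchi-Levi, Zhao and Zhou designed a blockchain transaction fee mechanism that is Bayesian truthful, resists collusion between the miner and one user, and earns a constant fraction of the optimal revenue. The hard part of their analysis is a lower bound on how fast a user's confirmation probability grows with her bid. We obtain such a bound by differentiating the probability that she is *rejected*, in which her bid occurs only in denominators. This gives a short, self-contained proof of their main theorem, for the same mechanism and the whole stated parameter range. It also weakens the requirement on the number of users $n$ and the block size $k$. A constant fraction of the optimal revenue is earned whenever $n\ge\lambda k$ for a fixed $\lambda>1$, where the original proof needs $\lambda>e/(e-1)$ and $n\ge30$.

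*Subject classifications:* transaction fees, Bayesian mechanism design, sampling without replacement.

## 1. Introduction

A block has room for $k$ transactions, and $n$ users compete for that room. A transaction fee mechanism (TFM) decides who is confirmed, what each confirmed user pays, and how much goes to the miner. The remaining fees are burnt. Chung and Shi (2023) showed that the miner earns nothing if truthful bidding is a dominant strategy and no side contract between the miner and one user is profitable.

Chen, Simchi-Levi, Zhao and Zhou (2022), hereafter CSZZ, showed that this obstruction disappears when truthfulness is required only in Bayesian equilibrium. Their mechanism samples $k$ users with weights exponential in their bids. It charges Myerson's payments plus a mean-zero perturbation of size $h$, and the miner's revenue is proportional to $h$. Their main theorem gives a range of $h$ that keeps the mechanism individually rational, budget feasible and Sybil-proof while yielding revenue of order $k$.

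### 1.1. Research Question: How to Bound the Slope of the Allocation Rule

The range of $h$ is governed by a lower bound on the derivative of user $i$'s confirmation probability with respect to her bid. CSZZ split this probability according to the round in which she is drawn and differentiate each term. Her weight $w_i$ then occurs in both the numerator and the denominators. Each derivative therefore carries a factor $1-\sum_s w_i/R_s$, where $R_s$ is the weight remaining in round $s$.

This factor can be negative. Keeping it positive takes a harmonic-sum estimate, a tuned choice of weights, and the assumption $n/k>e/(e-1)$. Monotonicity for general parameters needs a separate coupling. This raises the following question.

> *Can the confirmation probability be written so that its derivative has no negative terms?*

It can: pass to the complement. An outcome that rejects user $i$ never has $w_i$ in a numerator.

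### 1.2. Summary of Contributions

1. We derive monotonicity and the slope bound together from one formula for the rejection probability (Section 4).
2. We prove every assertion of the main theorem of CSZZ directly for general $k$, with weaker hypotheses and an explicit Sybil-proofness constant (Section 5).

| Step | CSZZ | This paper |
|---|---|---|
| Slope bound | Terms of both signs, tuned weights, a second pass for constants | One sum of nonnegative terms |
| Monotonicity | Separate coupling | Part of the slope bound |
| Rationality, budget, fake bids | Computed for $k=1$, then adapted | One computation each, for all $k$ |
| Condition on $l$ fake bids | Cubic inequality | $l\le n-3$ |
| Users required | $n\ge\max\{\lambda_0k,30\}$, $\lambda_0>\frac e{e-1}$ | $n>k$ |

*Table 1. Comparison of the two proofs.*

The mechanism is due to CSZZ. So are the argument for truthfulness and collusion-proofness, the plan of covering the perturbation by a quadratic lower bound on payments, and Lemma 2 with the idea of its proof. We prove all of these steps in full and use no outside result. Our contribution is the proof of Lemma 1 and the shorter estimates built on it.

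## 2. Related Work

### 2.1. TFM Design in Literature

Roughgarden (2021) formulated the TFM design problem, and Chung and Shi (2023) introduced side-contract-proofness. Other routes to positive revenue change the collusion notion or discretize the fees (Gafni and Yaish 2022), or use multi-party computation (Wu, Shi and Chung 2023). Zhang, Park and Wu (2026) allow profitable collusion provided that it harms no honest party. These papers concern different mechanisms and guarantees. The only earlier proof we know of the theorem treated here is the one in the appendix of CSZZ.

### 2.2. Weighted Sampling without Replacement

The allocation rule is known in statistics as successive sampling (Rosén 1972). Its description by independent draws with repeats discarded, which we use for Lemma 2, is classical; see Yu (2012). The law of the ordered sample is the Plackett–Luce model, whose logarithmic derivative is a standard formula in likelihood inference (e.g., Holý and Zouhar 2021). Lemma 1 applies that formula to the outcomes that omit a given user. The base payments and inequality (7) are those of Myerson (1981).

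## 3. Preliminaries

### 3.1. The Basic Model

There are $n\ge2$ users with i.i.d. valuations $v_i\in[0,1]$, and the block size is $k\ge1$. We write $c=\mathbb E[v_i^2]$ and assume $c>0$. Note that $c\le 1$.

**Remark 1.** Our $c$ is the constant $c_\rho$ of CSZZ. Their displayed definition reads $\int_0^1\rho^2(t)\,dt$ for the density $\rho$. This is a misprint for $\int_0^1t^2\rho(t)\,dt$: their proofs, their concluding section and their value $1/3$ for the uniform distribution all use the second moment.

Given bids $\mathbf b\in[0,1]^n$, a TFM confirms user $i$ with probability $a_i(\mathbf b)$, charges her $\tilde p_i(\mathbf b)$ if she is confirmed, and pays the miner $\tilde r(\mathbf b)$. Her utility is
$$u_i(\mathbf b;v_i)=a_i(\mathbf b)\bigl(v_i-\tilde p_i(\mathbf b)\bigr).$$

### 3.2. Incentive, Rationality and Feasibility Conditions

We use the five conditions of CSZZ.

- **User Bayesian-Nash incentive compatibility (U-BNIC).** The bid $b_i=v_i$ maximizes $\mathbb E_{\mathbf v_{-i}}[u_i(b_i,\mathbf v_{-i};v_i)]$.
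- **1-side-contract-proofness (1-SCP).** For every $\mathbf b_{-i}$, the bid $b_i=v_i$ maximizes the joint utility $u_i(\mathbf b;v_i)+\tilde r(\mathbf b)$ of user $i$ and the miner.
- **User individual rationality (UIR).** For every $v_i$ and $\mathbf b_{-i}$, we have $u_i(v_i,\mathbf b_{-i};v_i)\ge0$.
- **Budget feasibility (BF).** For every $\mathbf b$, we have $\sum_i a_i(\mathbf b)\tilde p_i(\mathbf b)\ge\tilde r(\mathbf b)$.
- **$(C,N)$-user Sybil-proofness (U-SP).** If $n>N$ and the users bid truthfully, no user raises her expected utility by adding $l\le Cn$ fake bids. She chooses these without seeing the other bids, pays their fees, and gets no value from their confirmation.

### 3.3. The Mechanism

Mechanism 3 of CSZZ has parameters $m,h\ge0$. Set
$$w_j=e^{mb_j},\qquad x_j=b_j^2,\qquad \kappa=\frac{h}{2c(n-1)}.$$

**Allocation.** Draw $\min\{k,n\}$ users one at a time and confirm them. Each round picks a user not yet drawn, with probability proportional to her weight $w_j$.

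**Payments and revenue.** A confirmed user pays $\tilde p_i=(P_i+\theta_i)/a_i$ and the miner receives $\tilde r$, where
$$P_i(\mathbf b)=b_i\,a_i(\mathbf b)-\int_0^{b_i}a_i(t,\mathbf b_{-i})\,dt, \tag{1}$$
$$\theta_i(\mathbf b)=x_i\Bigl(\frac h2-\kappa\sum_{j\ne i}x_j\Bigr),\qquad
\tilde r(\mathbf b)=\frac h2\sum_i x_i-\kappa\sum_{i<j}x_ix_j. \tag{2}$$
Thus $u_i=v_ia_i-P_i-\theta_i$.

Fake bids change the size of the input. As in CSZZ, the mechanism keeps $m$ fixed. On receiving $\eta$ bids, it uses the formulas above with $\eta$ in place of $n$ and a parameter $h_\eta$ in place of $h$.

## 4. The Rejection Probability Method

We need two facts about the allocation rule. Define
$$\gamma_n=\min\{m,1\}\cdot\frac{k}{e^mn}\exp\Bigl(-\frac{e^mk}{n-k}\Bigr)\quad\text{for }n>k, \tag{3}$$
and $\gamma_n=0$ for $n\le k$.

**Lemma 1.** *For every $m\ge0$, every $\mathbf b\in[0,1]^n$ and every user $i$,*
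$$a_i(\mathbf b)\ge\gamma_n\qquad\text{and}\qquad\frac{\partial a_i}{\partial b_i}(\mathbf b)\ge\gamma_n.$$
*In particular, $a_i$ is nondecreasing in $b_i$.*

The reason is that a rejected user takes part in all $k$ rounds. Raising her bid enlarges the denominator in each of them, and every round contributes a term of order $1/n$ with the same sign.

**Lemma 2.** *Appending bids does not increase the confirmation probability of any existing bid.*

The proofs are in Appendices A.1 and A.2.

## 5. Guarantees for General Block Size $k$

### 5.1. The Main Theorem

The two lemmas give the following result, proved in Appendix A.3.

**Theorem 1.** *Let $k\ge1$, $n\ge2$ and $m\ge0$.*

1. *For every $h\ge0$, the mechanism is U-BNIC and 1-SCP.*
2. *If $0\le h\le2c\gamma_n$, it is UIR and BF.*
3. *If $l\le n-3$ and $0\le h_{n+l}\le2c\gamma_{n+l}$, no user gains in expectation from adding $l$ fake bids, even if she also misreports her valuation.*

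Theorem 4 of CSZZ, their main theorem, is a special case. We state it with the explicit constant $3/(1-C)$ in place of their $O(1/(1-C))$. The comparison of parameters is in Appendix A.4.

**Theorem 2 (Main Theorem of CSZZ).** *The mechanism is U-BNIC and 1-SCP for all $k$ and all $m,h\ge0$. Fix $\lambda_0>e/(e-1)$ and put*
$$L=\ln\frac{\lambda_0}{\lambda_0-1},\qquad m=\min\Bigl\{\frac12\ln\frac1L,\,1\Bigr\},\qquad
g(\lambda_0)=\frac{m\max\{1-\sqrt L,\;1-eL\}}{\exp\bigl(m-1+\frac{e}{0.9\lambda_0-1}\bigr)}.$$
*For each $n\ge\max\{\lambda_0k,30\}$, choose any*
$$h_n\in\Bigl[0,\;g(\lambda_0)\,\frac{2kc(n-1)}{en^2}\Bigr].$$
*Then, for these $n$, the mechanism is UIR and BF, and it is $\bigl(C,\frac3{1-C}\bigr)$-U-SP for every $C\in[0,1)$.*

### 5.2. Miner Revenue

By (2) and independence, truthful bidding gives
$$\mathbb E[\tilde r]=\frac{hnc}2-\kappa\binom n2c^2=\frac{hnc}4.$$
The largest $h$ in Theorem 2 therefore yields revenue $\Theta(g(\lambda_0)c^2k)$, as in CSZZ.

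Theorem 1 allows more. For $n\ge\lambda k$ with any $\lambda>1$, the choice $m=1$ and $h=2c\gamma_n$ gives
$$\mathbb E[\tilde r]\ge\frac{c^2k}{2e}\exp\Bigl(-\frac e{\lambda-1}\Bigr).$$
No UIR and BF mechanism pays the miner more than $k$. For fixed $c$ and $\lambda$, this is a constant fraction of the optimum.

## 6. Discussion

The threshold $e/(e-1)$ comes from the way the derivative was expanded, and the mechanism itself does not need it. Our argument uses the allocation rule only through Lemmas 1 and 2. Any other rule with these two properties can be combined with (1) and (2) in the same way. We have not optimized the revenue constant, and we do not address correlated valuations or coalitions with several users.

## Appendix A. Omitted Proofs

### A.1. Proof of Lemma 1

If $n\le k$, then $a_i\equiv1$ and the claim is trivial. Let $n>k$ and $\mu=e^m$, so that all weights lie in $[1,\mu]$. User $i$ is rejected with probability
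$$q=1-a_i=\sum_J\Pr[J],\qquad \Pr[J]=\prod_{s=1}^k\frac{w_{j_s}}{R_s}. \tag{4}$$
Here $J=(j_1,\dots,j_k)$ ranges over ordered lists of distinct users other than $i$, and $R_s$ is the total weight of the users outside $\{j_1,\dots,j_{s-1}\}$.

The ratio $w_i/R_s$ is the probability of drawing $i$ in round $s$, given the earlier draws $j_1,\dots,j_{s-1}$. The sum $R_s$ is at most $\mu n$, and it consists of $w_i$ and at least $n-k$ other weights. Hence
$$\frac1{\mu n}\le\frac{w_i}{R_s}\le\frac{\mu}{\mu+n-k}. \tag{5}$$

The upper bound in (5), applied in each round, gives
$$q\ge\Bigl(1+\frac\mu{n-k}\Bigr)^{-k}\ge\exp\Bigl(-\frac{\mu k}{n-k}\Bigr). \tag{6}$$

At the start of each of the $k$ rounds, user $i$ is still undrawn with probability at least $q$. The lower bound in (5) thus gives
$$a_i\ge\frac{k}{\mu n}\,q.$$

Finally, the numerators in (4) do not depend on $b_i$, and $\partial R_s/\partial b_i=mw_i$. Therefore
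$$\frac{\partial a_i}{\partial b_i}=-\frac{\partial q}{\partial b_i}
=m\sum_J\Pr[J]\sum_{s=1}^k\frac{w_i}{R_s}\ \ge\ m\,\frac{k}{\mu n}\,q.$$
Substituting (6) into the last two displays proves the lemma. ∎

### A.2. Proof of Lemma 2

Draw an infinite i.i.d. sequence of labels from the enlarged set of bids, with probabilities proportional to the weights. Each new label is distributed in proportion to the weights of the labels not yet seen. So we may run the allocation rule by confirming $i$ exactly when fewer than $k$ distinct labels precede its first occurrence.

Now erase the appended labels. What remains is an i.i.d. sequence of the same kind for the original bids. The number of distinct labels preceding $i$ has not increased, so if $i$ was confirmed before the erasure, it is confirmed afterwards. ∎

### A.3. Proof of Theorem 1

Fix $\mathbf b_{-i}$ and abbreviate $a(t)=a_i(t,\mathbf b_{-i})$. This function is nondecreasing by Lemma 1, so (1) gives
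$$v_i\,a(b_i)-P_i=\int_0^{v_i}a(t)\,dt-\int_{b_i}^{v_i}\bigl(a(t)-a(b_i)\bigr)\,dt\ \le\ \int_0^{v_i}a(t)\,dt, \tag{7}$$
with equality at $b_i=v_i$. The slope bound in Lemma 1 gives
$$P_i=\int_0^{b_i}\bigl(a(b_i)-a(t)\bigr)\,dt\ \ge\ \gamma_n\int_0^{b_i}(b_i-t)\,dt=\frac{\gamma_n}2\,x_i. \tag{8}$$

#### A.3.1. Proof of U-BNIC and 1-SCP

By (2), for every $b_i$,
$$\mathbb E_{\mathbf v_{-i}}[\theta_i(b_i,\mathbf v_{-i})]=x_i\Bigl(\frac h2-\kappa c(n-1)\Bigr)=0,
\qquad \tilde r(\mathbf b)-\theta_i(\mathbf b)=\tilde r(0,\mathbf b_{-i}).$$
So the user's expected utility is $\mathbb E[v_ia_i-P_i]$, and her joint utility with the miner is $v_ia_i-P_i+\tilde r(0,\mathbf b_{-i})$. By (7), the bid $b_i=v_i$ maximizes both.

#### A.3.2. Proof of UIR and BF

Let $h\le2c\gamma_n$. Then $h/2\le\gamma_n$ and $\kappa(n-1)\le\gamma_n$.

Since $a\ge\gamma_n$ and $\theta_i\le hx_i/2$, a truthful user has utility
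$$\int_0^{v_i}a(t)\,dt-\theta_i\ \ge\ \gamma_nv_i-\gamma_nv_i^2\ \ge\ 0.$$
This is UIR. For BF, we use (2), then (8) and $x_ix_j\le(x_i+x_j)/2$:
$$\sum_i(P_i+\theta_i)-\tilde r=\sum_iP_i-\kappa\sum_{i<j}x_ix_j\ \ge\ \frac{\gamma_n-\kappa(n-1)}2\sum_ix_i\ \ge\ 0.$$

#### A.3.3. Proof of U-SP

Let user $i$ submit any bid $b_i$ together with a set $F$ of $l$ fake bids. Put $\Omega=F\cup\{i\}$ and $\sigma=\sum_{j\in F}x_j$. In this part, $h$, $\kappa$, $\gamma=\gamma_{n+l}$ and all symbols marked $+$ refer to the mechanism with $n+l$ bids. In particular,
$$\kappa(n+l-1)=\frac h{2c}\le\gamma.$$

Her total utility is
$$\bigl(v_ia_i^+-P_i^+\bigr)-\Bigl(\sum_{j\in F}P_j^++\sum_{j\in\Omega}\theta_j^+\Bigr).$$
By (7) for $n+l$ bids and then Lemma 2, the first bracket is at most $\int_0^{v_i}a_i(t,\mathbf v_{-i})\,dt$. The expectation of this integral is her expected utility under honest behavior. It remains to show that the second bracket has nonnegative expectation.

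The squared bids of the other $n-1$ users have expected sum $c(n-1)$, and $\kappa c(n-1)\le h/2$. So (2) gives
$$\mathbb E[\theta_j^+]\ge-\kappa\,x_j\sum_{t\in\Omega\setminus\{j\}}x_t\qquad\text{for }j\in\Omega.$$
The right side is at least $-\kappa\sigma$ for $j=i$, and at least $-\kappa lx_j$ for $j\in F$. Together with (8), this yields
$$\mathbb E\Bigl[\sum_{j\in F}P_j^++\sum_{j\in\Omega}\theta_j^+\Bigr]
\ \ge\ \frac\gamma2\,\sigma-\kappa(l+1)\,\sigma
\ \ge\ \gamma\sigma\Bigl(\frac12-\frac{l+1}{n+l-1}\Bigr).$$
The last expression is nonnegative when $l\le n-3$. ∎

### A.4. Proof of Theorem 2

U-BNIC and 1-SCP are part 1 of Theorem 1.

Since $\lambda_0>e/(e-1)$, we have $0<L<1$ and $0.9\lambda_0>1$. Hence $0<m\le1$, and the maximum in the definition of $g$ is at most $1$. For $n\ge\lambda_0k$,
$$\frac{e^mk}{n-k}\le\frac e{\lambda_0-1}\le\frac e{0.9\lambda_0-1}.$$
Consequently, for every $n\ge\max\{\lambda_0k,30\}$,
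$$h_n\le g(\lambda_0)\,\frac{2kc}{en}\le2c\cdot\frac{mk}{e^mn}\exp\Bigl(-\frac e{0.9\lambda_0-1}\Bigr)\le2c\gamma_n.$$
Part 2 of Theorem 1 now gives UIR and BF.

The same bound holds with $n+l$ in place of $n$. If $n>3/(1-C)$ and $l\le Cn$, then $n-l\ge(1-C)n>3$, so part 3 of Theorem 1 gives U-SP. ∎
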